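\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.6cm,right=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title[Sharp conditions for boundary blow-up]{Sharp conditions for boundary blow-up in degenerate elliptic equations with coercive Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p>1$ and $i<N$, we ask at which boundary points a viscosity subsolution of $-\lambda_i(D^2u)+|Du|^p=C$ can tend to $+\infty$; here $\lambda_i$ is the $i$-th eigenvalue. Birindelli, Galise and Ishii excluded this under the interior sphere condition. We replace their hypothesis by an explicit integral condition which is necessary and sufficient in every convex domain, for all $N$, $i<N$ and $p>1$. A second integral condition is sufficient in all Lipschitz domains; it is necessary in the plane but not, in general, in higher dimensions. In an arbitrary domain we characterize the blow-up points by means of a geometric cost function.
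\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the boundary behaviour of viscosity subsolutions of the degenerate elliptic equation
\begin{equation}\label{eq}
-\lambda_i(D^2u)+|Du|^p=C\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is open, $p>1$, $C$ is a constant and $\lambda_1(X)\le\dots\le\lambda_N(X)$ are the eigenvalues of the symmetric matrix $X$. We call $x_0\in\partial\Omega$ a \emph{blow-up point} if, for some $C$, there is a subsolution $u\in\USC(\Omega)$ of \eqref{eq} such that
\begin{equation}\label{blow}
\lim_{x\to x_0}u(x)=+\infty .
\end{equation}
Small multiples of $u$ then provide such a subsolution for every $C>0$. For $C<0$ the existence of any subsolution already depends on the size of $\Omega$, see \cite{BGI,BGR}.

When $\lambda_i$ is replaced by the Laplacian and $1<p\le2$, Lasry and Lions \cite{LL} constructed solutions that blow up on the whole boundary of a smooth bounded domain. For $p>2$, subsolutions in such a domain are instead H\"older continuous up to the boundary, even for degenerate operators \cite{CDLP}. Birindelli, Galise and Ishii \cite{BGI} recently showed that $\lambda_N$ behaves like the Laplacian, while the other eigenvalues do not. By \cite[Theorem 1.1]{BGI}, if $i<N$, a point where the interior sphere condition holds is never a blow-up point. Their proof symmetrizes $u$ in the interior ball. We know of no earlier result for $p\le2$ at points without such a ball.

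\medskip
Our main result determines exactly which convex sets can take the place of the ball. Given an open convex set $K$ and points $x_0\in\partial K$, $z\in K$, put $x_t=x_0+t(z-x_0)$ and
\[
\rho_i(t)=\sup\{\rho:\ K\text{ contains an $i$-dimensional disc of radius $\rho$ centered at }x_t\}.
\]

\begin{thm}\label{convex}
Let $p>1$ and $i<N$, and consider the condition
\begin{equation}\label{W}
\int_0^1\left(\frac{t}{\rho_i(t)^2}\right)^{\frac1{p-1}}dt<+\infty .
\end{equation}
\begin{enumerate}
\item[a)] If \eqref{W} holds then, for any $C$, every subsolution of \eqref{eq} in $K$ is bounded from above on $\{x_t:0<t\le1\}$. Hence $x_0$ is not a blow-up point of any open set $\Omega\supset K$ with $x_0\in\partial\Omega$.
\item[b)] If \eqref{W} fails, there is a convex subsolution of \eqref{eq} in $K$, with $C=0$, that satisfies \eqref{blow}.
\end{enumerate}
\end{thm}

For a ball the integrand in \eqref{W} is bounded, and we recover \cite[Theorem 1.1]{BGI}. Further consequences are worked out in Subsection \ref{examples}. A $C^{1,\alpha}$ domain has no blow-up points if $\alpha>\frac2p-1$, and for $p<2$ this is false when $\alpha=\frac2p-1$. For $p\le2$, the blow-up points of a convex polytope are exactly the points of its faces of dimension less than $i$.

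We next drop convexity. Let $\delta(r)$ be the distance from $x_0$ to the union of the balls of radius $r$ contained in $\Omega$. The interior sphere condition says that $\delta(r)=0$ for small $r$. We weaken it to
\begin{equation}\label{B}
\int_0\frac{\delta(r)}{r^{p/(p-1)}}\,dr<+\infty .
\end{equation}

\begin{thm}\label{lip}
Let $p>1$ and $i<N$, and suppose that near $x_0\in\partial\Omega$ the set $\Omega$ is the epigraph of a Lipschitz function in the direction $e_N$.
\begin{enumerate}
\item[a)] If \eqref{B} holds then, for any $C$, every subsolution of \eqref{eq} satisfies $\limsup_{t\to0^+}u(x_0+te_N)<+\infty$.
\item[b)] If $N=2$, then $x_0$ is a blow-up point if, and only if, \eqref{B} fails.
\item[c)] If $i=N-1$ and $\limsup_{r\to0^+}\delta(r)r^{-1/(p-1)}=+\infty$, then $x_0$ is a blow-up point.
\item[d)] If $N\ge3$ and $p=2$, it can happen that \eqref{B} fails and that $x_0$ is not a blow-up point for any $i<N$.
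\end{enumerate}
\end{thm}

For $p>2$, conditions \eqref{W} and \eqref{B} always hold, in agreement with \cite{CDLP}. Part d) shows that the planar criterion does not extend to higher dimensions, even for $i=N-1$. We do not obtain an explicit criterion for all Lipschitz domains when $N\ge3$, and we do not know whether d) also holds for $p<2$. There is, however, a less explicit characterization which needs no assumption on the boundary. It uses the function $d_\Omega(x)$ of Subsection \ref{general}, the least cost of reaching $x$ from a fixed ball by successive $i$-dimensional parabolic caps contained in $\Omega$.

\begin{thm}\label{all}
Let $p>1$, $i<N$, and let $\Omega$ be a connected open set. Then $x_0\in\partial\Omega$ is a blow-up point if, and only if, $d_\Omega(x)\to+\infty$ as $x\to x_0$.
\end{thm}

The proofs rely on three tools:
\begin{itemize}
\item an estimate for a subsolution at the vertex of a curved $i$-dimensional cap in terms of its values on the rim (Proposition \ref{cap});
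\item a way of adding convex functions, one for each scale, which produces a subsolution despite the superlinear Hamiltonian (Proposition \ref{sum});
\item a selection principle for nested convex bodies (Proposition \ref{select}), needed because the largest discs in $K$ may rotate from one scale to the next.
\end{itemize}

Some of the underlying ideas come from elsewhere. For flat discs and no gradient term, Proposition \ref{cap} corresponds to the comparison with affine functions of Harvey and Lawson \cite{HL1,HL2} and of Blanc and Rossi \cite{BR}. The definition of $d_\Omega$ is a dynamic programming scheme in the spirit of the game in \cite{BR}. In Lipschitz domains we use the envelopes of Lasry and Lions \cite{LL2}. In convex domains we use the symmetric regions of Macbeath \cite{M} and the logarithmic barrier of convex optimization. Potentials that decrease along nested bodies, like the one in the Appendix, are familiar from convex body chasing \cite{BKLLS}, where the norm is fixed.

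\subsection*{Structure of the paper}
Section \ref{est} contains the estimates valid in every open set and the proof of Theorem \ref{all}. Section \ref{seclip} deals with Lipschitz domains and Section \ref{secconv} with convex domains. The selection principle is proved in the Appendix.

\subsection*{Notations and preliminaries}
Throughout, $1\le i<N$, and subsolutions are real-valued upper semicontinuous viscosity subsolutions \cite{CIL}. In upper estimates we may and do assume $C\ge0$. We set
\[
q=\frac p{p-1},\qquad \kappa_m=2^{m(p-1)},\qquad\text{so that}\quad\kappa_m^{q-1}=2^m .
\]
We use repeatedly the Courant--Fischer formula
\begin{equation}\label{CF}
\lambda_i(X)=\min_{\dim P=i}\ \max_{v\in P,\,|v|=1}Xv\cdot v .
\end{equation}
If $-\lambda_i(D^2u)+a|Du|^p\le C$ with $a>0$, then $a^{q-1}u$ is a subsolution of \eqref{eq} with constant $a^{q-1}C$.

\section{Estimates in general domains}\label{est}

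\subsection{An inequality on caps}
Let $\cD$ be the closed disc of radius $\rho>0$ centered at $0$ in an $i$-dimensional subspace $P$, and let $\partial\cD$ be its relative boundary. A \emph{cap in $\Omega$ with vertex $x$} is a map $\sigma:\cD\to\Omega$ of the form
\[
\sigma(v)=x+v+|v|^2b,\qquad b\in\R^N,\quad 4\rho|b|\le1 .
\]
Its \emph{rim} is $\sigma(\partial\cD)$, and we put $\cost(\sigma)=\rho^2(1+|b|^q)$.

\begin{pro}\label{cap}
There is $C_1=C_1(p,C)>0$ with the following property. If $u$ is a subsolution of \eqref{eq}, $\sigma$ is a cap in $\Omega$ with vertex $x$, and $l:P\to\R$ is an affine function such that $u\circ\sigma\le l$ on $\partial\cD$, then
\[
u(x)\le l(0)+C_1\cost(\sigma).
\]
\end{pro}

\begin{proof}
By Young's inequality we can choose $C_1$ so that
\begin{equation}\label{young}
\tfrac94C+2|\eta||b|-\tfrac14|\eta|^p<2C_1(1+|b|^q)\quad\text{for all }\eta,b\in\R^N .
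\end{equation}
Set $\Gamma=C_1(1+|b|^q)$ and suppose that the conclusion is false. Then the function $u(\sigma(v))-l(v)+\Gamma|v|^2$ has no maximum point on $\partial\cD$. Let $Z\subset\Omega$ be a compact neighborhood of $\sigma(\cD)$ and let
\[
\Psi(\zeta,v)=l(v)-\Gamma|v|^2+\frac1{2\ep}|\zeta-\sigma(v)|^2 .
\]
For small $\ep$, the maximum of $u(\zeta)-\Psi(\zeta,v)$ over $Z\times\cD$ is attained at an interior point $(\hat\zeta,\hat v)$, see \cite[Proposition 3.7]{CIL}.

The linear map $Av=v+2(\hat v\cdot v)b$ satisfies $\frac12|v|\le|Av|\le\frac32|v|$ on $P$. Let $\pi:\R^N\to P$ be a linear left inverse of $A$. Then $u-\phi$ has a local maximum at $\hat\zeta$, where
\[
\phi(\zeta)=\Psi\big(\zeta,\hat v+\pi(\zeta-\hat\zeta)\big).
\]
Since $D_v\Psi(\hat\zeta,\hat v)=0$, we have $D\phi(\hat\zeta)=\eta:=(\hat\zeta-\sigma(\hat v))/\ep$. The identity $\sigma(\hat v+v)=\sigma(\hat v)+Av+|v|^2b$ gives
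\[
D^2\phi(\hat\zeta)Av\cdot Av=-2(\Gamma+\eta\cdot b)|v|^2\quad\text{for }v\in P .
\]
The space $AP$ has dimension $i$. By \eqref{CF} and the subsolution property, some unit vector $v\in P$ satisfies
\[
-2(\Gamma+\eta\cdot b)\ge(|\eta|^p-C)|Av|^2\ge\tfrac14|\eta|^p-\tfrac94C .
\]
This contradicts \eqref{young}.
\end{proof}

In the next statement we write points as $(y,t)\in\R^{N-1}\times\R$.

\begin{pro}\label{test}
Let $u$ be a subsolution of \eqref{eq}, let $G>0$ and $\beta\ge1$, and let $Q,\tilde Q$ be quadratic polynomials on $\R^{N-1}$ with $D^2Q,D^2\tilde Q\le\beta I$. If the restriction of $u(y,t)-G(\tilde Q(y)-t)$ to $\{t\ge Q(y)\}$ has a local maximum at a point of $\Omega$, then $G\le4C_1\beta^{q-1}$.
\end{pro}

\begin{proof}
Let $\hat x=(\hat y,\hat t)$ be the point. Take $b=\beta e_N$, and take $P$ inside the hyperplane $\{(v',v_N):v_N=DQ(\hat y)\cdot v'\}$. For small $\rho$, the cap with vertex $\hat x$ lies in $\Omega\cap\{t\ge Q(y)\}$. Therefore
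\[
u(\sigma(v))\le u(\hat x)+G\big(D\tilde Q(\hat y)\cdot v'-v_N\big)-\tfrac12G\beta\rho^2\quad\text{for }v\in\partial\cD .
\]
Proposition \ref{cap} yields $\frac12G\beta\le C_1(1+\beta^q)\le2C_1\beta^q$.
\end{proof}

\subsection{A characterization of blow-up points}\label{general}
Let $\Omega$ be connected and fix an open ball $B\subset\subset\Omega$. Put $d_0=0$ in $B$ and $d_0=+\infty$ in $\Omega\setminus B$, and define
\[
d_{k+1}(x)=\min\Big\{d_k(x),\ \inf_{\sigma,l}\big(l(0)+\cost(\sigma)\big)\Big\},\qquad d_\Omega=\lim_{k\to\infty}d_k .
\]
Here $\sigma$ runs over the caps in $\Omega$ with vertex $x$, and $l$ over the affine functions with $d_k\circ\sigma\le l$ on $\partial\cD$.

\begin{proof}[Proof of Theorem \ref{all}]
By Proposition \ref{cap} and induction, every subsolution satisfies $u\le\max_{\overline B}u+C_1d_\Omega$. It thus suffices to show that a positive multiple of $d_\Omega$ is a subsolution of \eqref{eq} for some $C$.

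Each $d_k$ is nonnegative. It is also upper semicontinuous, by induction, since a strict inequality $d_k\circ\sigma<l$ on $\partial\cD$ persists under small translations of $\sigma$. Hence $d_\Omega$ is upper semicontinuous. If $d_\Omega\circ\sigma\le l$ on $\partial\cD$ and $\ep>0$, then by compactness $d_k\circ\sigma<l+\ep$ on $\partial\cD$ for some $k$. So
\begin{equation}\label{dpp}
d_\Omega(x)\le l(0)+\cost(\sigma)\quad\text{whenever $d_\Omega\circ\sigma\le l$ on $\partial\cD$.}
\end{equation}

Next we check that $d_\Omega$ is finite. Suppose that it is bounded in $B_s(a)$, where $B_{2s}(a)\subset\Omega$. For $s\le|x-a|\le1.01s$, take
\[
P\perp x-a,\qquad \rho=\frac s8,\qquad \rho^2b=\frac s{32}\,\frac{a-x}{|a-x|}.
\]
This cap lies in $B_{2s}(a)$ and its rim lies in $B_s(a)$. By \eqref{dpp}, $d_\Omega$ is bounded in $B_s(a')$ whenever $|a'-a|\le s/100$. A chain of small balls leads from $B$ to any point of $\Omega$, so $d_\Omega<+\infty$.

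Finally, let $\phi\in C^2$ touch $d_\Omega$ from above at $x$. Let $P$ be spanned by the first $i$ eigenvectors of $D^2\phi(x)$, fix any $b$, and let $\rho\to0$. Taylor's formula and \eqref{dpp} give
\[
0\le\tfrac12\lambda_i(D^2\phi(x))+D\phi(x)\cdot b+1+|b|^q .
\]
Minimizing in $b$, we obtain $-\lambda_i(D^2\phi(x))+c_p|D\phi(x)|^p\le2$ with $c_p>0$, as required.
\end{proof}

\subsection{Sums of convex functions}

\begin{pro}\label{sum}
Let $\Omega\neq\R^N$ and $a>0$. For $m$ in a set of nonnegative integers, let $w_m\ge0$ be locally convex in $\Omega$, with $|Dw_m|\le1/a$ a.e. Assume that in $\{w_m>0\}$ the function $w_m$ is $C^2$ and $D^2w_m\ge X_m$, where $X_m$ is a constant matrix with $\lambda_i(X_m)\ge a\kappa_m$. Then the sum $U=\sum_m2^mw_m$ is locally finite, and a positive multiple of $U$ is a subsolution of \eqref{eq} with $C=0$.
\end{pro}

\begin{proof}
Suppose $w_m(x)>0$. Choose a unit vector $v$ with $X_mv\cdot v\ge a\kappa_m$ and $Dw_m(x)\cdot v\ge0$. As long as the ray $x+sv$ stays in $\Omega$, the function $w_m$ remains positive on it and has slope at least $a\kappa_ms$. Hence $\dist(x,\partial\Omega)\le1/(a^2\kappa_m)$, and the sum is locally finite.

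Let $\phi\in C^2$ touch $U$ from above at $x$. If $U(x)=0$, then $D\phi(x)=0$ and $D^2\phi(x)\ge0$. Otherwise let $m$ be the largest index with $w_m(x)>0$. For $j<m$, let $l_j$ be an affine function supporting $w_j$ locally at $x$. Then $\phi$ touches $2^mw_m+\sum_{j<m}2^jl_j$ from above at $x$, so that
\[
|D\phi(x)|\le2^{m+1}/a,\qquad\lambda_i(D^2\phi(x))\ge a2^{mp}.
\]
In both cases $\lambda_i(D^2\phi(x))\ge a(a/2)^p|D\phi(x)|^p$.
\end{proof}

\section{The case of Lipschitz domains}\label{seclip}

In this section $x_0=0$, and $\Omega$ coincides in a ball $B_R$ with
\[
\Omega_\varphi=\{(y,t)\in\R^{N-1}\times\R:\ t>\varphi(y)\},
\]
where $\varphi$ is $L$-Lipschitz on $\R^{N-1}$ and $\varphi(0)=0$.

\subsection{Balls and paraboloids}
For $\kappa>0$ set
\[
\varphi_\kappa(y)=\inf\{Q(y):\ Q\ge\varphi\text{ in }\R^{N-1},\ D^2Q\equiv\kappa I\},\qquad e(\kappa)=\varphi_\kappa(0).
\]
The function $\varphi_\kappa$ is $L$-Lipschitz and nonincreasing in $\kappa$, and
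\begin{equation}\label{env}
\varphi\le\varphi_\kappa\le\varphi+\frac{L^2}{2\kappa}.
\end{equation}
Moreover $\varphi_\kappa-\frac\kappa2|y|^2$ is the concave envelope of $\varphi-\frac\kappa2|y|^2$, so the infimum is attained. The latter function tends to $-\infty$ quadratically, so each value of the envelope is realized by a finite convex combination. In particular, if $\varphi_\kappa(y)>\varphi(y)$, the envelope is affine on a segment centered at $y$.

\begin{pro}\label{balls}
There is $A=A(L)$ such that $\delta(r)\le e(1/r)$ and $e(A/r)\le A\delta(r)$ for small $r$. Consequently
\begin{equation}\label{equiv}
\eqref{B}\iff\int_1^\infty e(\kappa)\kappa^{q-2}\,d\kappa<+\infty\iff\sum_{m\ge0}2^me(\kappa_m)<+\infty .
\end{equation}
\end{pro}

\begin{proof}
Suppose $a+\xi\cdot y+\frac1{2r}|y|^2\ge\varphi$. Then $\Omega_\varphi$ contains the set
\[
\Big\{t-a>\xi\cdot y+\frac1{2r}\big(|y|^2+(t-a)^2\big)\Big\},
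\]
which is a ball of radius at least $r$ with $(0,a)$ on its boundary. Thus $\delta(r)\le e(1/r)\le L^2r/2$ for small $r$. In particular, only balls inside $B_R$ matter in the definition of $\delta(r)$.

Write $\delta=\delta(r)$ and $\mu=(1+L^2)^{-1/2}$. If $\delta\ge\mu^2r/12$, the second inequality follows from \eqref{env}. Otherwise take $B_r(c)\subset\Omega_\varphi$ with $c=(c',c_N)$ and $|c|=r+\delta$, so that $|c|^2-r^2\le3\delta r$. For every $s>0$ this ball is disjoint from $B_{\mu s}(-se_N)$. Expanding $|c+se_N|^2\ge(r+\mu s)^2$ with $s=\mu r/2$, we find $c_N\ge\mu r/2$. Since $(y,\varphi(y))\notin B_r(c)$, we also have
\[
2c_N\varphi(y)\le3\delta r-2c'\cdot y+\mu^{-2}|y|^2\quad\text{for all }y .
\]
Hence $e(2\mu^{-3}/r)\le3\delta/\mu$. Now \eqref{equiv} follows because $e$ is monotone.
\end{proof}

\subsection{Nonexistence of blow-up subsolutions}

\begin{proof}[Proof of Theorem \ref{lip}-a)]
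Choose $h>0$ small and $\Lambda>0$ large, so that the compact set $Z=\{\varphi(y)+\Lambda|y|^2\le t\le h\}$ lies in $B_R$. Then $Z\setminus\{0\}\subset\Omega$. Put
\[
\psi_m=\varphi_{\kappa_m}+\Lambda|y|^2+4^{-m},\qquad Z_m=\{\psi_m(y)\le t\le h\}.
\]
The sequence $\psi_m$ decreases. The sets $Z_m$ and $Z^*=Z_0\cup(Z\cap\{t=h\})$ are compact subsets of $\Omega$. Fix $A>8C_1(1+2\Lambda)^{q-1}$ and, for $J\ge1$, let
\[
\Phi(y,t)=A\sum_{m=0}^J2^m(\psi_m(y)-t)^+ .
\]

We claim that any maximum point $\hat x=(\hat y,\hat t)$ of $u-\Phi$ over $Z_J$ belongs to $Z^*$. Suppose not, and let $k$ be the least index with $\hat t\ge\psi_k(\hat y)$. Then $1\le k\le J$ and $\hat t<h$. For $m\le k$, take a polynomial $Q_m\ge\psi_m$ with $Q_m(\hat y)=\psi_m(\hat y)$ and $D^2Q_m=(\kappa_m+2\Lambda)I$. The points near $\hat x$ with $t\ge Q_k(y)$ belong to $Z_J$, and they satisfy
\[
\Phi(y,t)\le A\sum_{m<k}2^m(Q_m(y)-t),
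\]
with equality at $\hat x$. We apply Proposition \ref{test} with $Q=Q_k$, $G=A(2^k-1)$ and $\beta=\kappa_k+2\Lambda$, the polynomial $\tilde Q$ being the corresponding weighted average of $Q_0,\dots,Q_{k-1}$. It gives
\[
A(2^k-1)\le4C_1(\kappa_k+2\Lambda)^{q-1}\le4C_1(1+2\Lambda)^{q-1}2^k ,
\]
against the choice of $A$. The claim is proved.

Thus $u\le\max_{Z^*}u+\Phi$ in $Z_J$. If $0<t\le h$, then $(0,t)\in Z_J$ for large $J$, and so
\[
u(0,t)\le\max_{Z^*}u+A\sum_{m\ge0}2^m\big(e(\kappa_m)+4^{-m}\big).
\]
The right-hand side is finite by \eqref{equiv}.
\end{proof}

\subsection{Existence of blow-up subsolutions}

\begin{proof}[Proof of Theorem \ref{lip}-b) and c)]
In $\Omega_\varphi$ define
\[
s_m(y,t)=\varphi_{\kappa_m}(y)-\frac{\kappa_m}4|y|^2-t,\qquad w_m=s_m^++\kappa_m(s_m^+)^2 .
\]
By \eqref{env}, at the points of $\Omega_\varphi$ where $s_m\ge0$ we have
\[
s_m+\frac{\kappa_m}4|y|^2+(t-\varphi(y))\le\frac{L^2}{2\kappa_m}.
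\]
It follows that $|D_ys_m|\le2L$ a.e. in this set, and that $|Dw_m|$ is bounded by a constant depending only on $L$. It also follows that $w_m$ vanishes outside $B_{R/2}$ for large $m$. We keep only these $m$, and regard $w_m$ as a function on $\Omega$ which is zero outside $B_{R/2}$. Note that $\lim_{x\to0}w_m(x)\ge e(\kappa_m)$.

Let $x=(y,t)\in\Omega_\varphi$ satisfy $s_m(x)\ge0$. Then $\varphi_{\kappa_m}(y)>\varphi(y)$. So there is a unit vector $v\in\R^{N-1}$ such that, for small $\xi$ and $\tau$,
\[
s_m(y+\xi v,t+\tau)=s_m(x)+\alpha\xi-\tau+\frac{\kappa_m}4\xi^2,\qquad|\alpha|\le2L .
\]
If $s_m(x)>0$, the Hessian at $x$ of the restriction of $w_m$ to this plane is at least
\begin{equation}\label{plane}
\frac{\kappa_m}2\xi^2+2\kappa_m(\alpha\xi-\tau)^2\ge a\kappa_m(\xi^2+\tau^2),\qquad a=a(L)>0 .
\end{equation}

b) If $N=2$, the plane is the whole space. Hence the $w_m$ are locally convex, and Proposition \ref{sum} applies. If \eqref{B} fails, then $\sum_m2^mw_m(x)\to+\infty$ as $x\to0$ by \eqref{equiv}. The converse is part a).

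c) Let $U=\sup_m2^mw_m$, which is locally a finite maximum. Suppose that $\phi\in C^2$ touches $U$ from above at $x$. If $U(x)=0$, then $D\phi(x)=0$ and $D^2\phi(x)\ge0$. If $U(x)=2^mw_m(x)>0$, then $|D\phi(x)|\le c(L)2^m$, while $\lambda_{N-1}(D^2\phi(x))\ge a2^{mp}$ by \eqref{plane}. So a multiple of $U$ is a subsolution with $C=0$. Finally, $\liminf_{x\to0}U(x)\ge\sup_m2^me(\kappa_m)$, which is infinite because $\delta(r)\le e(1/r)$.
\end{proof}

\subsection{A counterexample in higher dimensions}
The obstacles in the example are the long edges of thin twisted ribbons. Each ribbon keeps balls of many different radii away from the origin, but it raises the bound on a subsolution only once.

\begin{proof}[Proof of Theorem \ref{lip}-d)]
Here $p=q=2$ and $n=N-1\ge2$. We write $y=(\bar y,y_n)$, where $\bar y=(y_1,\dots,y_{n-1})$. For $j\ge j_0$, with $j_0$ large, set
\[
r_j=2^{-j^2},\qquad\ep_j=\frac1{\sqrt j\,\log j},\qquad h_j=\ep_jr_j,\qquad f_j(y)=\frac{y_1y_n}{r_j},
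\]
\[
T_j=\{|\bar y|\le2r_j,\ |y_n|\le h_j\},\qquad E_j=\{(y,f_j(y)):\ |\bar y|\le r_j,\ |y_n|=h_j\}.
\]
Let $F_j=\{0\}\cup\bigcup_{k\ge j}E_k$ and $\Omega=\Omega_\varphi$, where
\[
\varphi(y)=\sup\{t'-3|y-y'|:\ (y',t')\in F_{j_0}\}.
\]
On $E_k$ we have $|t'|\le h_k\le|y'|$. Hence $\varphi$ is $3$-Lipschitz and $\varphi(0)=0$. For the same reason, if $|y|\le h_{j-1}/3$, the points of $E_k$ with $k<j$ contribute at most $-3|y|$, so $F_{j_0}$ may be replaced by $F_j$ in the supremum.

\medskip\noindent
{\bf Step 1} Condition \eqref{B} fails.

For $h_j\le s\le r_j$, both points $(\pm(se_1+h_je_n),\ep_js)$ belong to $E_j$. Averaging a paraboloid over them gives $e(\kappa)\ge\ep_js-\kappa s^2$. Taking $s=\ep_j/(2\kappa)$, we get $e(\kappa)\ge\ep_j^2/(4\kappa)$ on the disjoint intervals $[\ep_j/(2r_j),1/(2r_j)]$. Therefore
\[
\int_1^\infty e(\kappa)\,d\kappa\ge\frac14\sum_j\ep_j^2\log\frac1{\ep_j}=+\infty .
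\]

\medskip\noindent
{\bf Step 2} Estimate on a ribbon.

The function $f_j+2h_{j+1}$ is $3$-Lipschitz on $T_j$ and lies above the points of $F_j$. Hence it lies above $\varphi$ on $T_j$, and the compact set
\[
\Sigma_j=\{(y,f_j(y)+\tau):\ y\in T_j,\ r_{j+1}\le\tau\le r_j\}
\]
is contained in $\Omega$. Let $\Sigma_j'$ be its part lying over $\partial T_j$. Given a subsolution $u$, put $\Gamma=5C+1$. We claim that for each $\tau\in[r_{j+1},r_j]$ the function
\[
y\mapsto u(y,f_j(y)+\tau)+y_n^2/r_j^2+\Gamma|y|^2
\]
attains its maximum over $T_j$ on $\partial T_j$.

Otherwise, for large $\alpha$, the function $u-\phi$ has a local maximum at a point of $\Omega$ lying over the interior of $T_j$, where
\[
\phi(y,t)=-y_n^2/r_j^2-\Gamma|y|^2+\frac\alpha2(t-f_j(y)-\tau)^2 .
\]
At that point let $\theta=\partial_t\phi$. The vectors $w=(v,Df_j\cdot v)$ form a hyperplane, on which $|v|^2\le|w|^2\le10|v|^2$ and
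\[
D^2\phi\,w\cdot w=-\frac{2v_n^2}{r_j^2}-2\Gamma|v|^2-\frac{2\theta v_1v_n}{r_j}\le(\theta^2-2\Gamma)|v|^2 .
\]
By \eqref{CF}, for some $v\ne0$ the left-hand side is at least $(\theta^2-C)|w|^2\ge(\theta^2-10C)|v|^2$. This contradiction proves the claim. We conclude that
\begin{equation}\label{ribbon}
\max_{\Sigma_j}u\le\max_{\Sigma_j'}u+\ep_j^2+9\Gamma r_j^2 .
\end{equation}

\medskip\noindent
{\bf Step 3} From one ribbon to the next.

Let $x^*=(y^*,t^*)\in\Sigma_j'$, so that $|y^*|\le3r_j$ and $|t^*|\le2r_j$. Define
\[
l(y)=\begin{cases}h_j\mp y_n\pm\ep_jy_1&\text{if }y_n^*=\pm h_j,\\
h_j+r_j-\bar y\cdot\bar y^*/|\bar y^*|&\text{otherwise, in which case }|\bar y^*|=2r_j.\end{cases}
\]
In each case $|Dl|\le2$, $l(y^*)\le f_j(y^*)<t^*$, and $l$ lies above the points of $F_j$. Thus $l\ge\varphi$ for $|y|\le h_{j-1}/3$. Put $\Lambda_j=j/h_{j-1}$ and note that $\sum_j\Lambda_jr_j<+\infty$. Let
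\[
Q(y)=t^*+Dl\cdot(y-y^*)+2\Lambda_j|y-y^*|^2,\qquad\tilde Q(y)=2r_j+\Lambda_j|y|^2 .
\]
The compact set $H=\{Q(y)\le t\le\tilde Q(y)\}$ contains $x^*$. Since $\Lambda_jr_j\le1$, on $H$ we have $|y|\le c/\Lambda_j=ch_{j-1}/j$, with $c$ an absolute constant. As $Q>l$, it follows that $H\subset\Omega$ for large $j$. Moreover $|f_{j-1}(y)|\le\Lambda_j|y|^2$, so the upper face $H\cap\{t=\tilde Q(y)\}$ is contained in $\Sigma_{j-1}$.

By Proposition \ref{test} with $\beta=4\Lambda_j$, the function $u-17C_1\Lambda_j(\tilde Q(y)-t)$ attains its maximum over $H$ on the upper face. Since $\tilde Q(y^*)-t^*\le13r_j$, we obtain
\[
u(x^*)\le\max_{\Sigma_{j-1}}u+221\,C_1\Lambda_jr_j .
\]
Together with \eqref{ribbon} and $\sum_j\ep_j^2<+\infty$, this shows that $\max_{\Sigma_j}u$ is bounded from above. As $r_je_N\in\Sigma_j$, condition \eqref{blow} cannot hold.
\end{proof}

\section{The case of convex domains}\label{secconv}

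We take $x_0=0$, so that $x_t=tz$, and fix $\eta\in(0,1]$ with $\overline B_\eta(z)\subset K$. By convexity, $B_{\eta t}(x_t)\subset K$ and
\begin{equation}\label{mono}
|v|\le\eta,\quad x_t\pm v\in\overline K\quad\implies\quad x_s\pm v\in\overline K\ \text{ for }t\le s\le1 .
\end{equation}
Hence $\varrho(t)=\min\{\rho_i(t),\eta\}$ is nondecreasing. Also $\varrho(t)/t$ is nonincreasing, because $sK\subset K$ for $0<s\le1$. So, for any geometric sequence $t_k\downarrow0$, condition \eqref{W} is equivalent to
\begin{equation}\label{series}
\sum_kt_k^q\,\varrho(t_k)^{2-2q}<+\infty .
\end{equation}

\subsection{Nonexistence of blow-up subsolutions}
We shall stack caps, one for each scale. Their displacements add up, and the sum must stay in $K$ even in the directions in which $K$ is very thin. The following result, proved in the Appendix, makes this possible. A \emph{body} is a compact convex set $S=-S\subset\R^N$ with nonempty interior, and $\|\cdot\|_S$ is the norm with unit ball $S$.

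\begin{pro}\label{select}
There is $M=M(N)\ge1$ with the following property. Given bodies $S_0\supset S_1\supset\dots\supset S_{J+1}$ and points $a_j\in S_j$, $0\le j\le J$, there exist $v_j\in a_j+MS_{j+1}$ such that
\[
\sum_{j=k}^J\|v_j\|_{S_k}\le NM\quad\text{for all }k=0,\dots,J .
\]
\end{pro}

\begin{proof}[Proof of Theorem \ref{convex}-a)]
Near $0$, the set $K$ is a Lipschitz epigraph in the direction of $z$. If $p>2$, then \eqref{B} holds because $\delta(r)=O(r)$, and Theorem \ref{lip}-a) gives the result. We therefore assume $p\le2$, that is $q\ge2$.

\medskip\noindent
{\bf Step 1} Choice of the radii.

Let $\theta=1/(2NM)$, $t_k=\theta^{2k}$ and $r_k=\min_{0\le j\le k}\theta^{k-j}\varrho(t_j)$. Then $r_k\le\varrho(t_k)$, $r_{k+1}\le\theta r_k$, and
\[
t_k^qr_k^{2-2q}\le\sum_{j\le k}\theta^{2(k-j)}\,t_j^q\varrho(t_j)^{2-2q}.
\]
By \eqref{series},
\begin{equation}\label{total}
\sum_k\big(r_k^2+t_k^qr_k^{2-2q}\big)<+\infty .
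\end{equation}
Since $q\ge2$ and $r_k\le1$, this also gives $t_k/r_k\to0$.

\medskip\noindent
{\bf Step 2} Choice of the discs.

By \eqref{mono}, the bodies $S_k=\{v:|v|\le r_k,\ x_{t_k}\pm v\in\overline K\}$ decrease, and
\begin{equation}\label{inside}
x_s+\tfrac12S_k\subset K\quad\text{for }t_k\le s\le1 .
\end{equation}
Each $S_j$ contains $i$ orthogonal vectors $a_{j,1},\dots,a_{j,i}$ of length $r_j$. Fix $J$ and apply Proposition \ref{select} to each of the $i$ sequences $(a_{j,m})_j$. The resulting vectors $v_{j,m}$ satisfy $|v_{j,m}-a_{j,m}|\le Mr_{j+1}\le r_j/(2N)$. Hence
\[
\Big|\sum_m\tau_mv_{j,m}\Big|\ge\frac{r_j}2|\tau|\quad\text{for }\tau\in\R^i .
\]
So $v_{j,1},\dots,v_{j,i}$ span an $i$-dimensional space. Let $\cD_j$ be the closed disc of radius $cr_j$ centered at $0$ in this space, where $c=1/(4N^2M)$. Its elements have coefficients $|\tau_m|\le2c$. Since $2c\,iNM\le\frac12$, we get
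\begin{equation}\label{mink}
\cD_k+\dots+\cD_J\subset\tfrac12S_k\quad\text{for }k\le J .
\end{equation}

\medskip\noindent
{\bf Step 3} Iteration.

Fix $k_0$, independent of $J$, such that $4t_{k-1}|z|\le cr_k$ for $k>k_0$. For $k_0\le k\le J$ let $T_k=\cD_{k+1}+\dots+\cD_J$, with $T_J=\{0\}$, and let $m_k$ be the maximum of $u$ on $x_{t_k}+T_k$.

Take $k_0<k\le J$, $t\in[t_k,t_{k-1}]$ and $v\in T_k$. Consider the cap with vertex $x_t+v$, disc $\cD_k$ and $b=(t_{k-1}-t)z/(cr_k)^2$. The choice of $k_0$ ensures that $4cr_k|b|\le1$. The points of the cap belong to sets $x_s+T_{k-1}$ with $t_k\le s\le t_{k-1}$, hence to $K$ by \eqref{inside} and \eqref{mink}. Its rim lies in $x_{t_{k-1}}+T_{k-1}$. Proposition \ref{cap}, with $l\equiv m_{k-1}$, yields
\[
u(x_t+v)\le m_{k-1}+C_2\big(r_k^2+t_k^qr_k^{2-2q}\big),
\]
where $C_2$ does not depend on $k$ or $J$. Taking $t=t_k$, we see that $m_k$ obeys the same bound. Summing over $k$, and using $0\in T_k$, we obtain
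\[
u(x_t)\le\max_{x_{t_{k_0}}+\frac12S_{k_0}}u+C_2\sum_k\big(r_k^2+t_k^qr_k^{2-2q}\big)\quad\text{for }t_J\le t\le t_{k_0}.
\]
The right-hand side is finite by \eqref{total} and does not depend on $J$. This completes the proof.
\end{proof}

\subsection{Existence of blow-up subsolutions}

\begin{proof}[Proof of Theorem \ref{convex}-b)]
{\bf Step 1} A convex function for each scale.

Fix $0<t\le\frac12$. The polar set
\[
\Xi=\{\xi:\ \xi\cdot(x-x_t)\le1\text{ for all }x\in K\}
\]
is closed, and $|\xi|\le1/(\eta t)$ on it. Among the bases of its linear span which consist of elements of $\Xi$, choose $\xi_1,\dots,\xi_d$ spanning the largest volume. By Cramer's rule, every $\xi\in\Xi$ is a combination of the $\xi_j$ with coefficients in $[-1,1]$.

Set $Y=\sum_j\xi_j\otimes\xi_j$. If $Yv\cdot v<1/N$, then $\xi\cdot v\le\sum_j|\xi_j\cdot v|<1$ for all $\xi\in\Xi$, and $x_t+v\in K$ by the separation theorem. Applying this on the span of the first $i$ eigenvectors of $Y$, we find
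\[
\lambda_i(Y)\ge\frac1{N\rho_i(t)^2}.
\]
Now define, for $x\in\overline K$,
\[
W_t(x)=t\Big(2N-\sum_{j=1}^d\log\big(2-\xi_j\cdot(x-x_t)\big)\Big)^+ .
\]
The arguments of the logarithms are at least $1$. Thus $W_t$ is convex and $|DW_t|\le N/\eta$. Where $W_t>0$ they are at most $e^{2N}$, so $D^2W_t\ge e^{-4N}tY$ there. At $x=0$ they equal $2+\xi_j\cdot(x_{2t}-x_t)\le3$. Hence $W_t(0)\ge tN(2-\log3)\ge t$.

\medskip\noindent
{\bf Step 2} Choice of the scales.

For $k\ge1$ let $t_k=2^{-k}$ and $g_k=(t_k/\rho_i(t_k)^2)^{q-1}$. Since \eqref{series} fails, $\sum_kg_kt_k=+\infty$. The terms with $g_k<1$ have a finite sum. For each $m\ge0$ such that the set $\{k:2^m\le g_k<2^{m+1}\}$ is nonempty, let $k(m)$ be its least element. The indices in this set contribute at most $2^{m+2}t_{k(m)}$ to the series. Therefore
\[
\sum_m2^mt_{k(m)}=+\infty .
\]
Because $g_{k(m)}^{p-1}\ge\kappa_m$, the functions $w_m=W_{t_{k(m)}}$ satisfy the assumptions of Proposition \ref{sum}. So a multiple of the convex function $U=\sum_m2^mw_m$ is a subsolution with $C=0$, and $\liminf_{x\to0}U(x)\ge\sum_m2^mw_m(0)=+\infty$.
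\end{proof}

\begin{rem}
Theorem \ref{convex} holds unchanged for $F(X)=\sum_{j\le i}a_j\lambda_j(X)$ with $a_j\ge0$ and $a_i>0$, for instance for the truncated Laplacian $\mathcal P_i^-=\lambda_1+\dots+\lambda_i$. Indeed, $F(X)\le(\sum_ja_j)\lambda_i(X)$ for all $X$, while $F(X)\ge a_i\lambda_i(X)$ for $X\ge0$, and the subsolution in b) is convex.
\end{rem}

\subsection{Examples}\label{examples}

\begin{exa}
Let $K$ be an open convex polytope, and let $x_0$ lie in the relative interior of a face of dimension $d$. Then $\rho_i(t)$ is comparable to $1$ if $i\le d$, and to $t$ if $i>d$. So $x_0$ is a blow-up point if, and only if, $p\le2$ and $d<i$.
\end{exa}

\begin{exa}
Let $K=\{t>\sum_j|y_j|^{a_j}\}$ with $a_1\ge\dots\ge a_{N-1}\ge1$, and let $z=e_N$. The set $\{v:te_N\pm v\in K\}$ is comparable to a box with sides $t^{1/a_1}\ge\dots\ge t^{1/a_{N-1}}\ge t$. Hence $\rho_i(t)$ is comparable to $t^{1/a_i}$, and the origin is a blow-up point if, and only if, $pa_i\le2$.
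\end{exa}

\begin{exa}
Let $\omega$ be positive, bounded and nondecreasing on $(0,+\infty)$. The interior condition $\{t>|y|\omega(|y|)\}\cap B_R\subset\Omega$ excludes blow-up at $0\in\partial\Omega$, for all such $\Omega$, if, and only if,
\begin{equation}\label{dini}
\int_0^1\left(\frac{\omega(s)^p}{s}\right)^{\frac1{p-1}}ds<+\infty .
\end{equation}
To see this, let $f(s)=\int_0^s\omega$. The function $f$ is convex and $f(s)\le s\omega(s)\le f(2s)$. So $\{t>|y|\omega(|y|)\}$ lies between the convex sets $\{t>f(2|y|)\}$ and $\{t>f(|y|)\}$. For both of them, $\rho_i(t)$ is comparable to $f^{-1}(t)$. The substitution $t=f(s)$ and the bounds $\frac12\omega(s/2)\le f(s)/s\le\omega(s)$ turn \eqref{W} into \eqref{dini}.

When $\omega(s)$ is a multiple of $s^\alpha$ near $0$, \eqref{dini} reads $\alpha>\frac2p-1$. For $p=2$ it is the square Dini condition $\int_0^1\omega(s)^2\,ds/s<+\infty$.
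\end{exa}

\appendix
\section{}

We give here the proof of Proposition \ref{select}.

\begin{proof}
{\bf Step 1} A potential.

For a body $S$ and a norm $\nu$ with closed unit ball $B_\nu$, define
\[
s_m(S,\nu)=\max_{\dim E=m}\ \min_{v\in E\setminus\{0\}}\frac{\nu(v)}{\|v\|_S},\qquad\Pi(S,\nu)=\sum_{m=1}^Ns_m(S,\nu).
\]
Each $s_m$ is nondecreasing in $S$, and for $\omega>0$
\begin{equation}\label{add}
\Pi(S,\nu+\omega\|\cdot\|_S)=\Pi(S,\nu)+N\omega,\qquad\Pi(S,\omega\|\cdot\|_S)=N\omega .
\end{equation}

By John's theorem \cite{J}, every body lies between an ellipsoid centered at $0$ and its dilate by $\sqrt N$. We use two consequences, in which the constants depend only on $N$.

First, for $\gamma\ge0$, the volume $|S+\gamma B_\nu|$ is comparable to $|B_\nu|\prod_m(s_m(S,\nu)+\gamma)$. Indeed, John's theorem and a linear change of variables reduce this to the case in which $\nu$ is the Euclidean norm and $S$ is an ellipsoid. The $s_m$ are then its semiaxes.

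Second, if $A'\subset A$ are bodies, then $A\subset c_N(|A|/|A'|)A'$. Indeed, we may assume $B_1\subset A'\subset\overline B_{\sqrt N}$. For $x\in A$, the convex hull of $x$ and $B_1$ lies in $A$, and its volume is at least a constant times $|x|$.

Now let $S'\subset S$ be bodies and put $\gamma=\Pi(S,\nu)-\Pi(S',\nu)$. Then $s_m(S,\nu)+\gamma\le2(s_m(S',\nu)+\gamma)$ for all $m$. By the two facts above, $S+\gamma B_\nu\subset M(S'+\gamma B_\nu)$ for some $M=M(N)\ge1$. In particular, for every $a\in S$ there is $v\in a+MS'$ such that
\begin{equation}\label{step}
\nu(v)\le M\big(\Pi(S,\nu)-\Pi(S',\nu)\big).
\end{equation}

\medskip\noindent
{\bf Step 2} A minimax argument.

Let $\omega_0,\dots,\omega_J$ be positive numbers with sum $1$, and set $\nu_j=\sum_{k\le j}\omega_k\|\cdot\|_{S_k}$. Choose $v_j\in a_j+MS_{j+1}$ according to \eqref{step}, with $(S,S',\nu)=(S_j,S_{j+1},\nu_j)$. Using \eqref{add}, we find
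\[
\sum_{k=0}^J\omega_k\sum_{j=k}^J\|v_j\|_{S_k}=\sum_{j=0}^J\nu_j(v_j)\le M\sum_{j=0}^J\big(\Pi(S_j,\nu_j)-\Pi(S_{j+1},\nu_j)\big)\le NM\sum_{j=0}^J\omega_j=NM .
\]
Call the left-hand side $F(v,\omega)$. It is continuous, convex in $v$ on the compact convex set $\prod_j(a_j+MS_{j+1})$, and linear in $\omega$ on the closed simplex. We have shown that $\min_vF(v,\omega)\le NM$ for positive $\omega$, hence for all $\omega$ by continuity. The minimax theorem \cite{S} gives
\[
\min_v\max_\omega F=\max_\omega\min_vF\le NM .
\]
Evaluating at the vertices of the simplex, we see that a minimizer $v$ has the required property.
\end{proof}

\end{document}
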